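\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
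\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title{Heat kernel estimates for boundary traces of reflected diffusions without the capacity density condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two-sided heat kernel estimates for the boundary trace of a reflected diffusion on an arbitrary uniform domain with non-polar boundary, in a doubling space with sub-Gaussian heat kernel estimates. The capacity density condition and the uniform perfectness assumed by Kajino and Murugan are both removed, and the harmonic measure need not be doubling. The bounds are given by an integral over scales involving the harmonic profile. They hold for all times and all starting points, and they match up to a dilation of time by a factor arbitrarily close to one, which cannot be taken equal to one. We also obtain the Doob--Na\"im formula in this generality.
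\end{abstract}

\tableofcontents

\section{Introduction}

A reflected diffusion on the closure of a domain $U$, watched only while it is on $\partial U$, is a jump process, called its boundary trace. Its generator is the Dirichlet-to-Neumann operator of $U$. Kajino and Murugan \cite{KM} showed that the heat kernel of this process resembles that of a stable process when $U$ is a uniform domain whose boundary is uniformly perfect and, in the sense of capacity, uniformly thick. Thickness already fails for the exterior of an infinite cylinder in $\bR^3$, and so does the conclusion (Example \ref{x:cyl}). This raises the following question.
\begin{quote}
\emph{What does the heat kernel of the boundary trace look like when nothing is assumed about the size of the boundary?}
\end{quote}
We answer it for every uniform domain whose boundary is not polar, that is, whenever there is a boundary trace. Our results are the following.
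\begin{enumerate}[\rm(i)]
\item Two-sided estimates of the transition density of the boundary trace, from every point of $\ol U$ (Theorem \ref{t:main}).
\item The Doob--Na\"im formula, together with the killing measure and the domain of the trace Dirichlet form (Theorem \ref{t:dn}).
\item Stable-like estimates for thick boundaries that need not be uniformly perfect (Corollary \ref{c:shk}).
\end{enumerate}
Subsection \ref{ss:over} describes earlier work and the method, and Subsection \ref{ss:res} contains the statements.

\subsection{Overview}\label{ss:over}

The boundary trace of reflected Brownian motion on a half-space is the Cauchy process \cite{Spi}. The other rotationally symmetric stable processes arise from weighted half-spaces \cite{MO,CS}. For Brownian motion on a general domain, Doob \cite{Doo} expressed the energy of a harmonic function as a non-local form of its boundary values, whose kernel is the Na\"im kernel.

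The paper \cite{KM} treats uniform domains in spaces with sub-Gaussian heat kernel estimates, under the \emph{capacity density condition} (CDC). It extends the harmonic measure estimates of Aikawa and Hirata \cite{AH}, proves the Doob--Na\"im formula, and obtains stable-like heat kernel estimates if in addition $\partial U$ is uniformly perfect. Cao and Chen \cite{CC} independently obtained closely related estimates, requiring CDC only up to the scale $\diam(\partial U)$; see also \cite[Subsection 5.4]{KM}. Both papers pass from the jump kernel to the heat kernel through the stability theory of \cite{CKW} and its variants. That theory needs a doubling and reverse doubling measure and a scale function that grows at least like a power. Reverse doubling is relaxed so as to allow atoms in \cite{Mal,Mur26}, but the other requirements remain.

Without CDC these requirements can all fail, and the heat kernel may even be unbounded. A guide to what can be expected comes from trees and ultrametric spaces, where the heat kernel is an explicit sum or integral over scales (Kigami \cite{Kig}; Bendikov, Grigor'yan, Pittet and Woess \cite{BGPW}). Theorem \ref{t:main} shows that an expression of this kind governs every uniform domain, although no spectral decomposition is available there. The integral in it is, at time zero, of the type used by Gyrya and Saloff-Coste \cite{GS} to estimate Green functions in the Gaussian setting. Accordingly, the estimate of the Na\"im kernel in Theorem \ref{t:dn}(a) is not new in that setting. The dependence on time is the main issue here.

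Our proof does not use stability theory. We sort the paths of the reflected diffusion by the greatest distance from $\partial U$ that they reach, and cut each path when it first comes to that scale. The cut produces a smoothing kernel, which the boundary Harnack principle controls. This is in the spirit of excursion theory \cite{Mai} and of the use of Meyer's decomposition in \cite{BGK}. It then remains to estimate the tail of the boundary local time $A$. For this we use that $h(X)-A$ is a local martingale, where $h$ is the harmonic profile, just as in L\'evy's description of reflected Brownian motion on a half-line. The measure of a boundary ball never enters the argument, so doubling is not needed.

\subsection{Summary of the setting and statement of the main results}\label{ss:res}

We use the terminology of \cite{FOT,CF,KM}. An \emph{MMD space} $(\sX,d,m,\sE,\sF)$ consists of a metric space with at least two points and relatively compact balls, a Radon measure of full support, and a strongly local regular Dirichlet form on $L^2(\sX,m)$. Volume doubling (VD) means $m(B(x,2r))\le Cm(B(x,r))$. Let $\Psi$ be a homeomorphism of $[0,\infty)$ with $C^{-1}(R/r)^{\beta_1}\le\Psi(R)/\Psi(r)\le C(R/r)^{\beta_2}$ for $0<r\le R$, where $1<\beta_1\le\beta_2$. The condition $\mathrm{HKE}(\Psi)$ asks that the heat kernel satisfy
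\[
\frac{c\,\one_{\{d(x,y)\le c\Psi^{-1}(t)\}}}{m(B(x,\Psi^{-1}(t)))}\le p_t(x,y)\le
\frac{C}{m(B(x,\Psi^{-1}(t)))}\exp\Bigl(-c\sup_{r>0}\Bigl(\frac{c\,d(x,y)}r-\frac t{\Psi(r)}\Bigr)\Bigr).
\]
For a non-empty open set $U\ne\sX$ put $\delta(x)=\dist(x,\sX\setminus U)$. We call $U$ a \emph{uniform domain} if there are $c_U<1<C_U$ such that any $x,y\in U$ are joined by a curve in $U$ of diameter at most $C_Ud(x,y)$ along which $\delta(z)\ge c_U(d(x,z)\wedge d(y,z))$.

If the ambient space satisfies VD and $\mathrm{HKE}(\Psi)$, then so does the reflected Dirichlet space on the closure of a uniform domain \cite[Theorem 2.8]{Mur24}. The boundary trace depends only on the reflected space. We therefore take that space as $\sX$, and the following is our only hypothesis.

\begin{assumption}\label{a:main}
The MMD space $(\sX,d,m,\sE,\sF)$ satisfies VD and $\mathrm{HKE}(\Psi)$, $U$ is a uniform domain with $\ol U=\sX$, and $\partial U$ is not polar.
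\end{assumption}

Let $X$ be the associated (reflected) diffusion. Write $\sigma=\inf\{t>0:X_t\in\partial U\}$ and $\omega_x=\bP_x(X_\sigma\in\cdot\,,\ \sigma<\infty)$. Let $g$ be the Green function of $U$ and $D=\diam(U)$.

If $U$ is unbounded, let $h$ be a \emph{harmonic profile} of $U$: a positive harmonic function with Dirichlet boundary condition, unique up to a constant factor. If $U$ is bounded, fix $x_0\in U$ and let $h$ be $g(x_0,\cdot)$ truncated at the level $\sup\{g(x_0,y):0<\delta(y)\le\delta(x_0)/2\}$. Put $M=\sup_Uh\in(0,\infty]$ and
\[
(\lambda,b)=\begin{cases}(1/M,\,0)&\text{if $U$ is unbounded,}\\ (0,\,1/M)&\text{if $U$ is bounded.}\end{cases}
\]
We extend $h$ to $\partial U$ by fine continuity (Lemma \ref{l:dynkin}). It then vanishes at every regular boundary point, and so quasi-everywhere (q.e.) on $\partial U$.

Let $\mu$ be the measure on $\partial U$ with $\sE(h,\varphi)=-\int\varphi\,d\mu$ for test functions $\varphi$ supported near $\partial U$ (Lemma \ref{l:flux}). This is the reference measure used in \cite{KM}: it is $\omega_{x_0}$ for bounded $U$, and the elliptic measure at infinity for unbounded $U$. Let $A$ be the positive continuous additive functional of $X$ with Revuz measure $\mu$. The \emph{boundary trace process} is
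\[
Y_t=X_{\gamma_t},\qquad \gamma_t=\inf\{s>0:A_s>t\},
\]
and it is killed when $\gamma_t=\infty$.

For $\eta\in\partial U$, $x\in\ol U$, $t\ge0$ and $\theta>0$ define
\begin{align*}
\Phi(\eta,r)&=\sup\{h(y):y\in U,\ d(y,\eta)\le r\},\\
\Lambda_t(\eta,r)&=\int_r^D\exp\Bigl(-\frac t{\Phi(\eta,s)}\Bigr)\frac{\Psi(s)}{\Phi(\eta,s)^2\,m(B(\eta,s))}\,\frac{ds}s,\\
q^\theta_t(x,\eta)&=(t+h(x))\,\Lambda_{\theta t}(\eta,d(x,\eta))+\min\{1,\,b(t+h(x))\}.
\end{align*}

\begin{theorem}\label{t:main}
Under Assumption \ref{a:main}, for any $0<\theta_-<1<\theta_+$ there is $C\in(1,\infty)$ such that, for all $t>0$ and all $x\in\ol U$,
\begin{equation}\label{e:main}
C^{-1}q_t^{\theta_+}(x,\eta)\,\mu(d\eta)\le\bP_x(Y_t\in d\eta)\le C\,q_t^{\theta_-}(x,\eta)\,\mu(d\eta).
\end{equation}
\end{theorem}

In particular $Y$ has a heat kernel $\check p_t$ with respect to $\mu$. If $U$ is unbounded, then for every regular $\xi\in\partial U$ and $\mu$-a.e.\ $\eta$,
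\[
C^{-1}t\,\Lambda_{\theta_+t}(\eta,d(\xi,\eta))\le\check p_t(\xi,\eta)\le C\,t\,\Lambda_{\theta_-t}(\eta,d(\xi,\eta)).
\]
Neither $\theta_-$ nor $\theta_+$ can be taken equal to $1$, even for a smooth Euclidean domain (Example \ref{x:cyl}).

Let $(\check\sE,\check\sF)$ be the Dirichlet form of $Y$ on $L^2(\partial U,\mu)$. Let $\Theta$ be the extension by continuity of $g(x,y)/(h(x)h(y))$ to pairs of distinct points of $\ol U$. It is the Na\"im kernel normalized by $h$.

\begin{theorem}\label{t:dn}
Under Assumption \ref{a:main} the following hold.
\begin{enumerate}[\rm(a)]
\item For $x\in U$ we have $\omega_x(d\eta)=h(x)\Theta(x,\eta)\mu(d\eta)$. Moreover $\Theta(x,\eta)\asymp\Lambda_0(\eta,d(x,\eta))+b$ for $x\in\ol U$ and $\eta\in\supp\mu\setminus\{x\}$.
\item If $\xi\in\partial U$ and $h(\xi)=0$, then $\bP_\xi(Y_t\in\partial U)=e^{-\lambda t}$ for all $t>0$.
\item The space $\check\sF$ consists of all $u\in L^2(\partial U,\mu)$ for which the right side of
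\begin{equation}\label{e:dn}
\check\sE(u,u)=\frac12\iint_{\xi\ne\eta}(u(\xi)-u(\eta))^2\,\Theta(\xi,\eta)\,\mu(d\xi)\mu(d\eta)+\lambda\int u^2\,d\mu
\end{equation}
is finite, and \eqref{e:dn} holds for all such $u$.
\end{enumerate}
\end{theorem}

Recall that CDC requires, in the ambient space and for suitable constants $A_0,A_1$,
\begin{equation}\label{e:cdc}
\Capa_{B(\xi,A_0r)}(B(\xi,r))\le C\Capa_{B(\xi,A_0r)}(B(\xi,r)\setminus U),\qquad\xi\in\partial U,\ 0<r<R_*/A_1,
\end{equation}
with $R_*=D$. Its weak form is the same condition with $R_*=\diam(\partial U)>0$; see \cite[Definitions 4.1 and 5.15]{KM}. Put $\Phi^{-1}(\xi,t)=\inf\{r>0:\Phi(\xi,r)\ge t\}$ and $B(\xi,\infty)=\sX$. The next result removes uniform perfectness from \cite[Theorems 1.6, 5.13 and 5.19]{KM}.

\begin{cor}\label{c:shk}
Suppose in addition that CDC or its weak form holds. Then $Y$ is Feller and strong Feller on $\partial U$, and it has a jointly continuous transition density satisfying
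\begin{equation}\label{e:shk}
\check p_t(\xi,\eta)\asymp e^{-\lambda t}\biggl(\frac1{\mu(B(\xi,\Phi^{-1}(\xi,t)))}\wedge\frac t{\mu(B(\xi,d(\xi,\eta)))\,\Phi(\xi,d(\xi,\eta))}\biggr)
\end{equation}
for all $t>0$ and $\xi,\eta\in\partial U$. Under CDC, $\lambda=0$.
\end{cor}

\begin{notation}
The constants $c,C$ and those implicit in $\lesssim,\asymp$ depend only on the constants in the hypotheses, on $\theta_\pm$, and on $\delta(x_0)/D$ when $U$ is bounded. A subscript marks further dependence. We write $\ol B(x,r)=\{y:d(x,y)\le r\}$ and $\tau_O=\inf\{t\ge0:X_t\notin O\}$. For $r\in(0,\infty]$ let $S_r=\{\delta<r\}$ and $T_r=\tau_{S_r}$. Finally,
\[
W(x,r)=\frac{\Psi(r)}{m(B(x,r))},\qquad j(\eta,r)=\frac{W(\eta,r)}{\Phi(\eta,r)^2}.
\]
Assumption \ref{a:main} is in force from now on.
\end{notation}

\section{Preliminaries}

\subsection{Green functions and the boundary Harnack principle}

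For open $O\subset\sX$, let $\sF^0(O)$ consist of the elements of $\sF$ that vanish q.e.\ off $O$. Let $\sH(O)$ be the set of non-negative continuous harmonic functions on $U\cap O$ which, for each open $O'\Subset O$, agree on $U\cap O'$ with an element of $\sF^0(U)$. Thus $h\in\sH(N)$, where $N=\sX$ if $U$ is unbounded and $N=S_{\delta(x_0)/2}$ otherwise.

We use the following known facts. None of them requires CDC.

\begin{enumerate}[\rm(F1)]
\item \cite[Lemma 2.8, Theorem 2.16, Proposition 2.18, Remark 2.22]{KM}. The diffusion $X$ is irreducible, conservative and defined from every starting point. It has a continuous transition density, and so has its part on any open set $O$; we denote the latter by $p^O$. The elliptic Harnack inequality (EHI) holds. Neither $m$ nor any energy measure charges $\partial U$. It follows that $U$ is finely dense, and that from any starting point a polar set is a.s.\ not visited at positive times.

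\item \cite[Lemma 2.34, Proposition 3.1, Lemmas 3.3--3.5]{KM}. For bounded measurable $\varphi$, the function $\bE_x[\varphi(X_{\tau_O});\tau_O<\infty]$ is continuous and harmonic in $x\in O$. If $\sX\setminus O$ is not polar, then $g_O=\int_0^\infty p_t^O\,dt$ is symmetric, and is finite and continuous off the diagonal. The function $g_O(\cdot,z)$ is harmonic off $z$, has Dirichlet boundary condition, and obeys the maximum and minimum principles. For open $V\subset O$ and distinct $y\in V$, $z\in O\setminus\partial V$,
\begin{equation}\label{e:dh}
g_O(y,z)=g_V(y,z)+\bE_y[g_O(X_{\tau_V},z);\tau_V<\tau_O],
\end{equation}
where $g_V(y,z)=0$ if $z\notin V$.

\item \cite[Lemmas 2.6 and 2.28]{KM}. For $\xi\in\partial U$ and $0<r<D/4$ there is a point $\xi_r$ with $d(\xi,\xi_r)=r$ and $\delta(\xi_r)>c_Ur/2$. On a curve joining $y$ and $z$ as in the definition of a uniform domain, $\delta\ge c_U(\delta(y)\wedge\delta(z))/2$.

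\item The boundary Harnack principle \cite[Theorem 1.1]{Che} and its consequences \cite[Lemma 3.10, Proposition 3.11]{KM}. There is $c_1\in(0,1/4)$ with the following property. Let $\xi\in\partial U$, let $r\le D$ be finite, and let $u,v\in\sH(B(\xi,r))$ with $v>0$. Then $u/v$ has a limit at $\xi$, and
\[
\frac{u(x)}{v(x)}\asymp\frac{u(\xi_{c_1r})}{v(\xi_{c_1r})},\qquad u(x)\lesssim u(\xi_{c_1r})\qquad\text{for }x\in U\cap B(\xi,2c_1r).
\]

\item \cite[Propositions 3.14, 3.20, 4.13 and Lemma 3.19]{KM}. For unbounded $U$ the harmonic profile exists and is unique up to a factor. For $o\in U$, the function $g(x,y)/(g(o,x)g(o,y))$ extends continuously to pairs of distinct points of $\ol U\setminus\{o\}$. With (F4) this shows that $\Theta$ is well defined. Finally, for $y\in U$,
\begin{equation}\label{e:lap}
\sE(g(y,\cdot),\varphi)=-\int\varphi\,d\omega_y,\qquad\varphi\in\sF\cap C_c(\sX\setminus\{y\}).
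\end{equation}
\end{enumerate}

\subsection{Hitting estimates}

The first lemma is standard.

\begin{lem}\label{l:hit}
\begin{enumerate}[\rm(a)]
\item There are $K\ge2$ and times $t_r\asymp\Psi(r)$ such that
\[
p_t^{B(x,Kr)}(y,z)\gtrsim m(B(x,r))^{-1}
\]
for all $x\in\sX$, $r>0$, $y,z\in B(x,r)$ and $t\in[t_r,2t_r]$.
\item For each $\kappa\in(0,1)$ there is $L_\kappa$ with the following property. Let $\xi\in\partial U$ and $y,z\in B(\xi,r/\kappa)$ with $\delta(y)\wedge\delta(z)\ge\kappa r$, and put $G=U\cap B(\xi,L_\kappa r)$. Then
\[
g_G(y,z)\ge c_\kappa W(\xi,r),\qquad\bP_y\bigl(X\text{ hits }B(z,\kappa r/2)\text{ before }\tau_G\bigr)\ge c_\kappa.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $t_r\asymp\Psi(r)$ so that the lower bound in $\mathrm{HKE}(\Psi)$ applies at distance $2r$ for $t\ge t_r$. For some $\alpha>0$, the upper bound gives
\begin{equation}\label{e:ue}
p_s(w,z)\lesssim m(B(z,\varrho))^{-1}\exp\bigl(-c(d(w,z)/\varrho)^\alpha\bigr),\qquad\varrho=\Psi^{-1}(s).
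\end{equation}
By the strong Markov property, $p_t(y,z)-p_t^{B(x,Kr)}(y,z)$ is at most the supremum of $p_s(w,z)$ over $s\le2t_r$ and $w\notin B(x,Kr)$. By \eqref{e:ue} and VD, this supremum times $m(B(x,r))$ tends to $0$ uniformly as $K\to\infty$.

(b) Put $r'=c_U\kappa r/(4K)$. By (F3) and VD there is a chain $y=z_0,\dots,z_n=z$ on a uniform curve, with $1\le n\le C_\kappa$, $d(z_i,z_{i+1})<r'/2$ and $B(z_i,Kr')\subset G$ for suitable $L_\kappa$. Use (a) and the Chapman--Kolmogorov equation through the balls $B(z_i,r'/2)$. This gives $p^G_t(y,z')\ge c_\kappa/m(B(\xi,r))$ for $z'\in B(z,r'/2)$ and $t\in[nt_{r'},2nt_{r'}]$. Integration in $t$ yields the first claim, and integration in $z'$ the second.
\end{proof}

Put $R_0=\infty$ if $U$ is unbounded. Otherwise let $R_0$ be the largest integer power of $2$ not exceeding $c_U\delta(x_0)/(100K)$. A radius denoted by $r$ is always finite from now on.

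\begin{lem}\label{l:strip}
Let $0<r\le2R_0$. For all $x\in\sX$ we have $T_r<\infty$ $\bP_x$-a.s., and
\begin{equation}\label{e:diam}
\bP_x\bigl(\diam X([0,T_r])\ge sr\bigr)\le Ce^{-cs},\qquad s\ge0.
\end{equation}
Moreover, if $y,z\in U\cap S_r$ and $d(y,z)\ge r/4$, then
\begin{equation}\label{e:gstrip}
g_{U\cap S_r}(y,z)\lesssim W(z,r)e^{-cd(y,z)/r}.
\end{equation}
\end{lem}

\begin{proof}
If $x\in S_r$, then by (F3) the set $B(x,Cr)\setminus S_r$ contains a ball of radius $r$. So Lemma \ref{l:hit}(a) gives $\bP_x(T_r\le C'\Psi(r),\ T_r<\tau_{B(x,C'r)})\ge c$. Iterating with the strong Markov property, we obtain \eqref{e:diam} and $\bP_x(T_r>t)\lesssim e^{-ct/\Psi(r)}$.

Let $d(y,z)\ge r/4$. For $t\le\Psi(r)$, \eqref{e:ue} and VD give $p_t(y,z)\lesssim1/m(B(z,r))$. For $t>\Psi(r)$,
\[
p_t^{S_r}(y,z)\le\bP_y(T_r>t-\Psi(r))\sup_wp_{\Psi(r)}(w,z)\lesssim\frac{e^{-ct/\Psi(r)}}{m(B(z,r))}.
\]
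Hence $g_{U\cap S_r}(y,z)\lesssim W(z,r)$. If $d(y,z)>r$, insert this bound in \eqref{e:dh} with $O=U\cap S_r$ and $V=O\setminus\ol B(z,r)$, and use \eqref{e:diam}.
\end{proof}

\subsection{The scale function}

\begin{lem}\label{l:phi}
Let $\xi\in\partial U$, $r>0$ and $\kappa\in(0,1)$. Then
\begin{equation}\label{e:cork}
h(y)\ge c_\kappa\Phi(\xi,r)\qquad\text{if }d(y,\xi)\le r/\kappa\text{ and }\delta(y)\ge\kappa r.
\end{equation}
There is $\beta>0$ such that each $F\in\{\Phi,W,j\}$ satisfies
\begin{equation}\label{e:mod}
F(\xi,r)\lesssim\Bigl(\frac{r+s+d(\xi,\eta)}{r\wedge s}\Bigr)^\beta F(\eta,s),\qquad\xi,\eta\in\partial U,\ r,s>0.
\end{equation}
If $U$ is bounded, then $h\ge c_\kappa M$ on $\{\delta\ge\kappa D\}$, and $j(\xi,D)\lesssim1/M$.
\end{lem}

\begin{proof}
Let $U$ be bounded. By \cite[Lemma 3.6(a)]{KM}, for a small $r_0\asymp\delta(x_0)$ the values of $g(x_0,\cdot)$ on $\partial B(x_0,r_0)$ are mutually comparable. By the maximum and minimum principles, $g(x_0,\cdot)\gtrsim M$ on the closure of $B(x_0,r_0)$. If $\delta(y)\ge\kappa D$, follow a uniform curve from $y$ towards $x_0$ until it meets this closure, and apply EHI along it. This gives $h(y)\ge c_\kappa M$. Lemma \ref{l:hit}(b), applied to $x_0$ and a point with $\delta=\delta(x_0)/2$, gives $W(\xi,D)\lesssim M$. As $\Phi(\xi,D)=M$, we get $j(\xi,D)\lesssim1/M$.

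If $U$ is unbounded, or if $r/D$ is small in terms of $\kappa$, then $\Phi(\xi,r)\lesssim h(\xi_r)$ by (F4), and $h(\xi_r)\le C_\kappa h(y)$ by (F3) and EHI. In the remaining case \eqref{e:cork} follows from the first paragraph.

Applying \eqref{e:cork} at radius $2r$ with $y=\xi_r$, we get $\Phi(\xi,2r)\lesssim\Phi(\xi,r)$ for $r<D/4$. For larger $r$ both sides are comparable to $M$. Together with $\Phi(\xi,r)\le\Phi(\eta,r+d(\xi,\eta))$, this gives \eqref{e:mod} for $\Phi$. For $W$ it follows from VD, and then it follows for $j$.
\end{proof}

We stress that $\Phi(\xi,r)$ need not tend to $0$ as $r\downarrow0$, nor to $\infty$ as $r\to\infty$.

\section{Normal derivatives, harmonic measure, and local time}

\subsection{The boundary measure}

For $v\in\sH(O)$, (F4) allows us to define a continuous function
\[
\partial v(\xi)=\lim_{U\ni x\to\xi}\frac{v(x)}{h(x)},\qquad\xi\in\partial U\cap O.
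\]
The next lemma shows that it acts as a normal derivative. It takes the place of the differentiation of measures in \cite{KM}, which relies on doubling. The positivity argument is adapted from \cite[Lemma 2.11]{KM}.

\begin{lem}\label{l:flux}
There is a unique Radon measure $\mu$ on $\partial U$ such that
\begin{equation}\label{e:flux}
\sE(v,\varphi)=-\int\varphi\,\partial v\,d\mu
\end{equation}
for all open $O$, all $v\in\sH(O)$ and all $\varphi\in\sF\cap C_c(O)$. It charges no polar set.
\end{lem}

\begin{proof}
Write $\sE(u)=\sE(u,u)$. Let $\varphi\ge0$, and choose an open $O'\Subset O$ containing its support. Choose $0\le w\in\sF^0(U)$ equal to $v$ on $U\cap O'$. For $s>0$ we have $w\wedge s\varphi\in\sF^0(U\cap O')$, so $\sE(w,w\wedge s\varphi)=0$ by harmonicity. Therefore
\[
\sE(w)\le\sE(w-w\wedge s\varphi)=\sE((w-s\varphi)^+)\le\sE(w-s\varphi).
\]
Letting $s\downarrow0$ gives $\sE(v,\varphi)\le0$. Hence $-\sE(v,\cdot)$ is represented by a Radon measure $\mu_v\ge0$ on $O$. This measure is carried by $\partial U$. It is locally of finite energy, and so charges no polar set.

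Put $\mu=\mu_h$, and let $\xi\in\partial U\cap O$ and $\eps>0$. On a small ball $B$ around $\xi$, both $(\partial v(\xi)+\eps)h-v$ and $v-(\partial v(\xi)-\eps)h$ belong to $\sH(B)$. By the first paragraph,
\[
(\partial v(\xi)-\eps)\mu\le\mu_v\le(\partial v(\xi)+\eps)\mu\quad\text{on }B.
\]
Since $\partial v$ is continuous, $\mu_v=\partial v\cdot\mu$. Uniqueness follows by taking $v=h$.
\end{proof}

\begin{lem}\label{l:poisson}
For $R\in(0,\infty]$ and $y\in U\cap S_R$,
\[
\bP_y(X_\sigma\in d\eta,\ \sigma<T_R)=\partial[g_{U\cap S_R}(y,\cdot)](\eta)\,\mu(d\eta).
\]
\end{lem}

\begin{proof}
For $R=\infty$, compare \eqref{e:lap} with \eqref{e:flux}. For $R<\infty$, \eqref{e:dh} reads
\[
g_{U\cap S_R}(y,z)=g(y,z)-\bE_y[g(X_{T_R},z);T_R<\sigma].
\]
Divide by $h(z)$ and let $z\to\eta$. By (F4), $g(X_{T_R},z)/h(z)\lesssim g(X_{T_R},z_0)/h(z_0)$ for a fixed $z_0\ne y$ near $\eta$, so dominated convergence applies. By the case $R=\infty$, the limit is a $\mu$-density of $\omega_y-\bE_y[\omega_{X_{T_R}};T_R<\sigma]$. This is the measure in the statement, by the strong Markov property.
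\end{proof}

\subsection{The boundary local time}

\begin{lem}\label{l:dynkin}
The measure $\mu$ is smooth in the strict sense, so $A$ is defined under every $\bP_x$. Each $v\in\sH(O)$ has a unique finely continuous extension to $O$. This extension is Borel and locally bounded, and it vanishes q.e.\ on $\partial U$. If $O'\Subset O$ is open with $\ol{O'}\ne\sX$, and $T\le\tau_{O'}$ is a stopping time, then
\begin{equation}\label{e:dynkin}
\bE_x[v(X_T)]=v(x)+\bE_x\int_0^T\partial v(X_s)\,dA_s,\qquad x\in O.
\end{equation}
\end{lem}

\begin{proof}
Take a bounded, non-negative, quasi-continuous $w\in\sF^0(U)$ that vanishes on $\partial U$ and equals $v$ at the points of $U$ near $\ol{O'}$. Put $u(x)=\bE_x[w(X_{\tau_{O'}})]$. By \cite[Theorem 3.4.8]{CF} and \eqref{e:flux}, $u-w$ is the $0$-order potential of $\partial v\cdot\mu|_{O'}$ for the part of $\sE$ on $O'$. Hence
\[
G(x)=\int_{O'}g_{O'}(x,\eta)\,\partial v(\eta)\,\mu(d\eta)
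\]
equals $u-w$ q.e.\ on $O'$, by the $0$-order version of \cite[Exercise 4.2.2]{FOT}. The function $G$ is excessive for the part process. It is therefore finely continuous and bounded everywhere by $\sup w$. It is continuous on $U\cap O'$ by (F2). Thus $u-G$ is a finely continuous extension of $v|_{U\cap O'}$ that vanishes q.e.\ on $\partial U$. The extension is unique because $U$ is finely dense.

Now take $v=h$, and let $r_1$ be the $1$-resolvent density of $X$. We have
\[
r_1(x,\eta)\le g_{O'}(x,\eta)+\sup_{z\notin O'}r_1(z,\eta).
\]
By \eqref{e:ue}, the last term is bounded for $\eta$ in a compact subset of $O'$. So the restriction of $\mu$ to any compact set has bounded $1$-potential, and $\mu$ is smooth in the strict sense. The functional $A$ exists by \cite[Theorem 5.1.7]{FOT}.

Finally, for general $v$ we have $G(x)=\bE_x\int_0^{\tau_{O'}}\partial v(X_s)\,dA_s$ for every $x\in O'$, by \cite[Proposition 2.32]{KM}. Now \eqref{e:dynkin} follows from $v=u-G$ and the strong Markov property.
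\end{proof}

From now on, elements of $\sH(O)$ are extended in this way. The process $v(X)$ is right-continuous while $X$ is in $O$. By (F1) it vanishes whenever $X$ is on $\partial U\cap O$ at a positive time. In particular $h=0$ at regular boundary points.

The functional $A$ is constant while $X$ is in $U$. So for $t>0$ we have $Y_t\in\partial U$ and $h(Y_t)=0$ on $\{\gamma_t<\infty\}$. Also $\{T\le\gamma_t\}=\{A_T\le t\}$. Applying \eqref{e:dynkin} to $h$ and $T\wedge\gamma_t$, with $O=N$, we obtain
\begin{equation}\label{e:levy}
\bE_x[h(X_T);A_T\le t]=h(x)+\int_0^t\bP_x(A_T>u)\,du,\qquad t>0.
\end{equation}

\begin{lem}\label{l:class}
Let $O$ be open and let $\varphi\ge0$ be bounded and measurable. Then
\[
v(x)=\bE_x[\varphi(X_{\tau_O});\ \tau_O\le\sigma,\ \tau_O<\infty],\qquad x\in O,
\]
is the finely continuous extension of an element of $\sH(O)$.
\end{lem}

\begin{proof}
By (F2), $v$ is continuous and harmonic on $U\cap O$. We have $v=u-w$, where $u(x)=\bE_x[\varphi(X_{\tau_O});\tau_O<\infty]$ and $w(x)=\bE_x[u(X_\sigma);\sigma<\tau_O]$. Both are bounded and excessive for the part of $X$ on $O$, hence finely continuous. On any open $O'\Subset O$, such a function agrees with its minimum with a large multiple of the $1$-equilibrium potential of $O'$ in $O$. That minimum is a quasi-continuous element of $\sF$, by \cite[Lemma 2.3.2 and Theorem 4.2.2]{FOT}. Moreover $v=0$ at regular boundary points. So the product of $v$ with any element of $\sF\cap C_c(O)$ lies in $\sF^0(U)$.
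\end{proof}

\subsection{A first passage decomposition}

For $0<r\le R_0$, $r<R\le\infty$ and bounded measurable $f\ge0$ on $\partial U$, put
\[
K_{r,R}f(x)=\bE_x[f(X_\sigma);T_r<\sigma<T_R],\qquad J_{r,R}f=\partial(K_{r,R}f).
\]
Here $K_{r,R}f\in\sH(S_r)$, by the strong Markov property and Lemma \ref{l:class}. For $R\in(0,\infty]$ put
\[
Q_t^Rf(x)=\bE_x[f(Y_t);\gamma_t<T_R],\qquad Q_t=Q_t^\infty.
\]
On $\partial U$, the kernels $Q^R_t$ form the semigroup of the time change by $A$ of the part of $X$ on $S_R$. They are therefore $\mu$-symmetric \cite[Proposition 4.1.10 and Theorem 5.2.1]{CF}.

\begin{prop}\label{p:duh}
For $r,R,f$ as above, all $t>0$ and all $x\in\sX$,
\begin{equation}\label{e:duh}
\bE_x[f(Y_t);T_r<\gamma_t<T_R]=K_{r,R}Q_t^Rf(x)+\int_0^tQ_u^rJ_{r,R}Q_{t-u}^Rf(x)\,du.
\end{equation}
\end{prop}

\begin{proof}
For bounded measurable $\varphi\ge0$ let $\Pi\varphi(x)=\bE_x[\varphi(X_{T_r});T_r<\sigma]$. By (F4), the positive linear functional $\varphi\mapsto\partial(\Pi\varphi)(\zeta)$ is dominated by a multiple of $\Pi\varphi(\zeta_{c_1r})$. So it is given by a finite kernel. We claim that
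\begin{equation}\label{e:fp}
\bE_x[\varphi(X_{T_r});A_{T_r}\le t]=\Pi\varphi(x)+\int_0^tQ_u^r[\partial(\Pi\varphi)](x)\,du.
\end{equation}
This is trivial if $x\notin S_r$. Otherwise, exhaust $S_r$ by open sets $O_n\Subset S_r$, and put $\tau_n=\tau_{O_n}$ and $v=\Pi\varphi$. By Lemma \ref{l:class}, and \eqref{e:dynkin} at time $\tau_n\wedge\gamma_t$,
\[
\bE_x[v(X_{\tau_n});A_{\tau_n}\le t]=v(x)+\bE_x\int_0^{\tau_n\wedge\gamma_t}\partial v(X_s)\,dA_s.
\]
By the strong Markov property, the left side is the expectation of $\varphi(X_{T_r})$ on the event that $A_{\tau_n}\le t$ and $X$ avoids $\partial U$ during $(\tau_n,T_r]$. Now $\tau_n\uparrow T_r<\infty$ and $X_{T_r}\in U$. So a.s., for large $n$, the path $X([\tau_n,T_r])$ lies in $U$ and $A_{\tau_n}=A_{T_r}$. Let $n\to\infty$ and substitute $s=\gamma_u$ on the right. This proves \eqref{e:fp}.

Formula \eqref{e:fp} identifies the joint law of $(A_{T_r},X_{T_r})$. Since $X_{T_r}\in U$, we have $T_r\ne\gamma_t$ a.s. By the strong Markov property at $T_r$, the left side of \eqref{e:duh} equals
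\[
\bE_x\bigl[Q^R_{t-A_{T_r}}f(X_{T_r});A_{T_r}\le t\bigr]=\Pi Q_t^Rf(x)+\int_0^tQ_u^r[\partial(\Pi Q_{t-u}^Rf)](x)\,du.
\]
Finally $A_\sigma=0$, so $Q_s^Rf(y)=\bE_y[Q_s^Rf(X_\sigma);\sigma<T_R]$. Hence $\Pi Q_s^Rf=K_{r,R}Q_s^Rf$.
\end{proof}

\begin{remark}\label{r:supp}
Let $\xi\in\partial U$ satisfy $h(\xi)=0$. Then $\Pi1(\xi)=0$ by (F4), so \eqref{e:fp} gives $A_{T_r}>0$ $\bP_\xi$-a.s. Since $T_r\downarrow0$ as $r\downarrow0$, we get $\gamma_0=0$ $\bP_\xi$-a.s. It follows that $\gamma_0=\sigma$ $\bP_x$-a.s.\ for $x\in U$, and that $\partial U$ is a quasi-support of $\mu$. By \cite[Theorems 5.2.1 and 5.2.2]{CF}, the form $\check\sE$ is thus the trace of $\sE$ on $\partial U$:
\[
\check\sE(u,u)=\sE(Hu,Hu),\qquad Hu(x)=\bE_x[u(X_\sigma);\sigma<\infty].
\]
If $U$ is bounded, then $1\in\check\sF$ and $\check\sE(1,1)=0$, so $Q_t1=1$ $\mu$-a.e.
\end{remark}

\section{Estimates for excursions and local time}

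\subsection{Two-sided bounds on excursion kernels}

\begin{prop}\label{p:ker}
There are $c_2>0$ and $L\in\{2,4,8,\dots\}$ with the following property. Put
\[
k_r^+(x,\zeta)=j(\zeta,r)e^{-c_2d(x,\zeta)/r},\qquad k_r^-(x,\zeta)=j(\zeta,r)\one_{\{d(x,\zeta)<r\}}.
\]
Then for $0<r\le R_0$, $x\in\sX$ and bounded measurable $f\ge0$,
\[
K_{r,2r}f(x)\lesssim h(x)\int k_r^+(x,\cdot)f\,d\mu,\qquad K_{r,Lr}f(x)\gtrsim h(x)\int k_r^-(x,\cdot)f\,d\mu.
\]
For $x\in\partial U$, the same bounds without the factor $h(x)$ hold for $J_{r,2r}f(x)$ and $J_{r,Lr}f(x)$.
\end{prop}

\begin{proof}
It suffices to treat $x\in U$. Indeed, $\int k^+_r(x,\cdot)f\,d\mu$ changes at most by a factor $e^{c_2d(x,x')/r}$ when $x$ is replaced by $x'$, and $\int k_r^-(x,\cdot)f\,d\mu$ is lower semicontinuous in $x$. So the bounds on $\partial U$ follow by taking fine limits for $K$ and ordinary limits for $J$. We may also assume $\delta(x)<2r$ for the upper bound and $\delta(x)<r$ for the lower bound, as they are trivial otherwise.

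Let $\xi$ be a boundary point nearest to $x$. Put $z=x$ if $\delta(x)\ge2c_1r$, and $z=\xi_{c_1r}$ otherwise. By (F4) and Lemma \ref{l:phi},
\begin{equation}\label{e:k1}
K_{r,R}f(x)\asymp\frac{h(x)}{\Phi(\xi,r)}K_{r,R}f(z).
\end{equation}
Let $P^R(y,\zeta)$ denote the density in Lemma \ref{l:poisson}, and set it equal to $0$ for $y\notin S_R$. The strong Markov property gives
\begin{equation}\label{e:k2}
K_{r,R}f(z)=\int\bE_z[P^R(X_{T_r},\zeta);T_r<\sigma]\,f(\zeta)\,\mu(d\zeta).
\end{equation}
If $r\le\delta(y)<R$, then $g_{U\cap S_R}(y,\cdot)\in\sH(B(\zeta,r))$. So (F4) and Lemma \ref{l:phi} give
\begin{equation}\label{e:k3}
P^R(y,\zeta)\asymp\frac{g_{U\cap S_R}(y,\zeta_{c_1r})}{\Phi(\zeta,r)}.
\end{equation}

\emph{Upper bound.} Take $R=2r$. Since $d(y,\zeta_{c_1r})\ge3r/4$, \eqref{e:gstrip} and \eqref{e:k3} yield
\[
P^{2r}(y,\zeta)\lesssim\frac{W(\zeta,r)}{\Phi(\zeta,r)}e^{-cd(y,\zeta)/r}.
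\]
By \eqref{e:diam}, $\bE_z[e^{-cd(X_{T_r},\zeta)/r}]\lesssim e^{-c'd(x,\zeta)/r}$. Insert these bounds in \eqref{e:k1} and \eqref{e:k2}. By \eqref{e:mod}, replacing $\Phi(\xi,r)$ with $\Phi(\zeta,r)$ costs a factor $C(1+d(x,\zeta)/r)^\beta$, which the exponential absorbs.

\emph{Lower bound.} By (F3) there is $w\in B(\xi,Cr)$ with $\delta(w)\ge2r$. Lemma \ref{l:hit}(b), applied to $z$ and $w$, shows that
\[
\bP_z(T_r<\sigma,\ X_{T_r}\in B(\xi,C'r))\ge c.
\]
Here $\delta(X_{T_r})=r$. Let $y\in B(\xi,C'r)$ with $\delta(y)=r$, and let $\zeta\in\partial U\cap B(x,r)$. The same lemma gives $g_{U\cap S_{Lr}}(y,\zeta_{c_1r})\gtrsim W(\xi,r)$ if $L$ is large enough. Now \eqref{e:k1}--\eqref{e:k3} and \eqref{e:mod} finish the proof.
\end{proof}

\subsection{The tail of the local time}

The next two lemmas say that the local time gathered at scale $r$ near $\eta$ has an exponential tail with parameter close to $1/\Phi(\eta,r)$.

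\begin{lem}\label{l:up}
Let $\eta\in\partial U$, $s>0$, $0<r\le2R_0$ and $O=B(\eta,s)\cap S_r$. For $\theta\in(0,1)$, $x\in\sX$ and $t\ge0$,
\[
\bP_x(A_{\tau_O}\ge t)\le(1-\theta)^{-1}e^{-\theta t/\Phi(\eta,s)}.
\]
\end{lem}

\begin{proof}
By \eqref{e:dynkin} with $v=h$, we have $\bE_yA_{\tau_O}\le\Phi(\eta,s)$ for every $y$. Khasminskii's lemma gives $\bE_x[A_{\tau_O}^n]\le n!\,\Phi(\eta,s)^n$. Sum the exponential series and apply Markov's inequality.
\end{proof}

\begin{lem}\label{l:low}
For each $\eps\in(0,1)$ there is an integer $n_\eps\ge0$ with the following property. Let $\eta\in\partial U$, $r>0$ and $n\ge1$ satisfy $2^nr\le R_0$, and put $s=(1-\eps)\Phi(\eta,r)$. Then for $x\in\ol B(\eta,r)$ and $t>0$,
\[
\bP_x(\gamma_t<\tau_{B(\eta,2^nr)})\ge\Bigl(1-\frac{h(x)}s\Bigr)e^{-t/s}-e^{-(n-n_\eps)/\eps}.
\]
\end{lem}

\begin{proof}
By \eqref{e:diam} we can choose $\kappa=\kappa(\eps)\in(0,1)$ such that
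\begin{equation}\label{e:kappa}
\bP_y\bigl(\diam X([0,T_{\kappa\varrho}])\ge\varrho\bigr)\le e^{-1/\eps}\qquad\text{for all $y\in\sX$ and finite $\varrho\le R_0$.}
\end{equation}
Put $r_i=2^ir$. Call $i\in\{0,\dots,n-1\}$ \emph{good} if $h\ge s$ on $\ol B(\eta,2r_i)\setminus S_{\kappa r_i}$, and \emph{bad} otherwise.

\emph{Step 1: the number of bad indices is bounded in terms of $\eps$.} Let $i$ be bad, and pick $y\in\ol B(\eta,2r_i)\setminus S_{\kappa r_i}$ with $h(y)<s$. Put $\Phi_i=\Phi(\eta,3Kr_i)$. By Lemma \ref{l:phi},
\begin{equation}\label{e:bad1}
\Phi_i\le C_\eps h(y)\le C_\eps\Phi(\eta,r).
\end{equation}
The function $\Phi_i-h$ is non-negative and harmonic on $U\cap B(\eta,3Kr_i)$, and is at least $\eps\Phi_i$ at $y$. By EHI it is at least $c\eps\Phi_i$ on $B(y,c\kappa r_i)$.

Let $z\in U\cap\ol B(\eta,r_i)$ and $T=t_{3r_i}\wedge\tau_{B(\eta,3Kr_i)}$. By Lemma \ref{l:hit}(a), $\bP_z(X_T\in B(y,c\kappa r_i))\ge c_\eps$. So \eqref{e:dynkin} gives
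\[
\Phi_i-h(z)\ge\bE_z[\Phi_i-h(X_T)]\ge c'_\eps\Phi_i.
\]
Taking the supremum over $z$, we get $\Phi(\eta,r_i)\le(1-c'_\eps)\Phi_i$.

Thus the non-decreasing function $\log\Phi(\eta,\cdot)$ gains at least $c_\eps'$ on $[r_i,3Kr_i]$ for each bad $i$. These intervals have bounded overlap. By \eqref{e:bad1}, the total gain from $r$ to the end of the last of them is at most $\log C_\eps$. Hence there are at most $n_\eps$ bad indices, for a suitable $n_\eps$.

\emph{Step 2: the level $s$ is usually reached inside the ball.} Put
\[
e_i=\tau_{B(\eta,r_i)},\qquad\varsigma=\inf\{u\ge0:h(X_u)\ge s\},\qquad E=\{e_n<\varsigma\}.
\]
The path $X([e_i,e_{i+1}])$ lies in $\ol B(\eta,2r_i)$ and has diameter at least $r_i$. On $E$, it lies in $S_{\kappa r_i}$ for every good $i$. By \eqref{e:kappa} and the strong Markov property at the times $e_i$, we get $\bP_x(E)\le e^{-(n-n_\eps)/\eps}$.

\emph{Step 3.} Put $T=\varsigma\wedge e_n$ and $G(u)=\bP_x(\{A_T>u\}\cup E)$. Off $E$ we have $h(X_T)\ge s$. So \eqref{e:levy} gives, for $0<u<u'$,
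\[
s(1-G(u))\le h(x)+u,\qquad0\le s(G(u)-G(u'))\le\int_u^{u'}G(v)\,dv.
\]
The first inequality gives $G(0+)\ge1-h(x)/s$. The second shows that $e^{u/s}G(u)$ is non-decreasing. The lemma follows, since $\bP_x(\gamma_t<e_n)\ge\bP_x(A_T>t)\ge G(t)-\bP_x(E)$.
\end{proof}

\section{The boundary trace process}

\subsection{Heat kernel estimates}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $x$ and $t$, and abbreviate
\[
H_*=t+h(x),\qquad F_\theta(\eta,s)=j(\eta,s)e^{-\theta t/\Phi(\eta,s)}.
\]
Since $\Phi(\eta,\cdot)$ is non-decreasing, \eqref{e:mod} gives
\begin{equation}\label{e:dyad}
\int_{r/2}^rF_\theta(\eta,s)\frac{ds}s\lesssim F_\theta(\eta,r)\lesssim\int_r^{2r}F_\theta(\eta,s)\frac{ds}s.
\end{equation}
On $\{\gamma_t<\infty\}$, the maximum of $\delta(X)$ over $[0,\gamma_t]$ is a.s.\ positive and finite. Up to null sets, $\{T_r<\gamma_t<T_R\}$ is the event that this maximum lies in $[r,R)$.

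\medskip
\noindent\textbf{The largest scale in a bounded domain.} Let $U$ be bounded and $T=T_{R_0}$. We claim that
\begin{equation}\label{e:top}
\bP_x(Y_t\in d\eta,\ T<\gamma_t)\asymp(1\wedge bH_*)\,\mu(d\eta).
\end{equation}
If $\delta(y)\ge R_0$, then $\omega_y\asymp\omega_{x_0}=\mu$ by EHI, (F3) and \eqref{e:lap}. By symmetry and Remark \ref{r:supp}, for $s>0$ and $f\ge0$,
\[
Q_sf(y)=\int Q_sf\,d\omega_y\asymp\int Q_sf\,d\mu=\int f\,d\mu.
\]
By the strong Markov property, the left side of \eqref{e:top} is therefore comparable to $G(t)\mu(d\eta)$, where $G(t)=\bP_x(A_T\le t)$.

If $x\notin S_{R_0}$, then $G(t)=1$ and $h(x)\asymp M$. Otherwise $h(X_T)\asymp M$, and \eqref{e:levy} gives
\[
MG(t)\asymp h(x)+\int_0^t(1-G(u))\,du.
\]
Thus $G(t)\lesssim bH_*$, and either $G(t)\ge1/2$ or $G(t)\gtrsim bH_*$. This proves \eqref{e:top}. Since $h\le M$, we also have
\begin{equation}\label{e:abs}
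H_*M^{-1}e^{-\theta_-t/M}\lesssim1\wedge bH_*.
\end{equation}

\medskip
\noindent\textbf{Upper bound.} Write $\theta=\theta_-$ and let $r\le R_0$. By Propositions \ref{p:duh} and \ref{p:ker} and the symmetry of $Q^{2r}$,
\begin{equation}\label{e:u1}
\bP_x(Y_t\in d\eta,\ T_r<\gamma_t<T_{2r})\lesssim\Bigl(h(x)I_0(\eta)+\int_0^tI_u(\eta)\,du\Bigr)\mu(d\eta).
\end{equation}
Here $I_0(\eta)=Q_t^{2r}[k_r^+(x,\cdot)](\eta)$ and, for $0<u<t$,
\[
I_u(\eta)=\bE\bigl[k_r^+(Y_u,Y'_{t-u});\ \gamma_u<T_r,\ \gamma'_{t-u}<T'_{2r}\bigr],
\]
where $X$ starts at $x$ and primes refer to an independent copy $X'$ started at $\eta$. We claim that, for $0\le u<t$,
\begin{equation}\label{e:u2}
I_u(\eta)\lesssim\sum_{n\ge1}e^{-c2^n}F_\theta(\eta,2^nr)\one_{\{d(x,\eta)<2^nr\}}.
\end{equation}

Let $u>0$, and put
\[
\ell=\frac{\diam X([0,T_{2r}])+\diam X'([0,T'_{2r}])}r,\qquad Z=\ell+\frac{d(Y_u,Y'_{t-u})}r.
\]
Let $E_n$ be the part of the event in the definition of $I_u$ on which $2^{n-1}\le1+Z<2^n$. On $E_n$, both $X([0,\gamma_u])$ and $X'([0,\gamma'_{t-u}])$ lie in $B(\eta,2^nr)\cap S_{2r}$. In particular, $E_n$ is null unless $d(x,\eta)<2^nr$. With $\theta'=(1+\theta)/2$, Lemma \ref{l:up} and independence give
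\[
\bP(E_n)\lesssim\exp\Bigl(-\frac{\theta'u+\theta'(t-u)}{\Phi(\eta,2^nr)}\Bigr)=e^{-\theta't/\Phi(\eta,2^nr)}.
\]
For any $c'\in(0,c_2]$, \eqref{e:mod} gives
\[
k_r^+(Y_u,Y'_{t-u})\lesssim2^{n\beta}j(\eta,2^nr)\,e^{-c'2^{n-1}}e^{c'\ell}\quad\text{on }E_n.
\]
Let $p$ be the exponent conjugate to $\theta'/\theta$. By \eqref{e:diam} we may choose $c'$ so that $\bE e^{pc'\ell}\lesssim1$. H\"older's inequality then gives $\bE[e^{c'\ell};E_n]\lesssim e^{-\theta t/\Phi(\eta,2^nr)}$, and summing over $n$ proves \eqref{e:u2}. For $u=0$ the argument is the same, with the first path replaced by the single point $x$.

Now sum \eqref{e:u1} over $r=2^k\le R_0$, using \eqref{e:u2}. By \eqref{e:dyad}, the terms with $2^{k+n}\le D/2$ contribute at most $CH_*\Lambda_{\theta t}(\eta,d(x,\eta))$ to the density. If $U$ is unbounded, this proves the upper bound.

If $U$ is bounded, then for each $n$ at most $n$ values of $k$ remain. For these, $F_\theta(\eta,2^{k+n})\lesssim2^{n\beta}M^{-1}e^{-\theta t/M}$ by Lemma \ref{l:phi}. By \eqref{e:abs} they contribute at most $C(1\wedge bH_*)$. Adding \eqref{e:top} completes the upper bound.

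\medskip
\noindent\textbf{Lower bound.} Write $\theta=\theta_+$, and choose $\eps\in(0,1)$ with
\begin{equation}\label{e:eps}
\theta(1-\eps)\ge1+(\beta+2)\eps.
\end{equation}
For $\varrho=2^l\le R_0$ define
\[
\pi_l(\eta)=h(x)Q_t^{L\varrho}[k_\varrho^-(x,\cdot)](\eta)+\int_0^t\!\iint k^-_\varrho(\zeta,\zeta')\,Q_u^\varrho(x,d\zeta)\,Q_{t-u}^{L\varrho}(\eta,d\zeta')\,du.
\]
By Propositions \ref{p:duh} and \ref{p:ker} and symmetry,
\[
\pi_l(\eta)\mu(d\eta)\lesssim\bP_x(Y_t\in d\eta,\ T_\varrho<\gamma_t<T_{L\varrho}).
\]
As $l$ varies, these events overlap at most $\log_2L$ times. Hence
\begin{equation}\label{e:l1}
\sum_{2^l\le R_0}\pi_l(\eta)\,\mu(d\eta)\lesssim\bP_x(Y_t\in d\eta).
\end{equation}

Fix $\eta\in\partial U$ with $h(\eta)=0$; this holds for $\mu$-a.e.\ $\eta$. For each $r=2^k$ with $d(x,\eta)\le r<2D$, put
\[
s=(1-\eps)\Phi(\eta,r),\qquad n=n(k)=n_\eps+3+\lfloor\eps t/s\rfloor,\qquad l(k)=k+n(k)+1.
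\]
By \eqref{e:eps},
\begin{equation}\label{e:l2}
F_\theta(\eta,r)\lesssim2^{-(\beta+1)n}j(\eta,r)e^{-(1+\eps)t/s}.
\end{equation}

\emph{Case 1: $\varrho=2^{l(k)}\le R_0$.} Let $B=B(\eta,2^nr)$. Our choice of $n$ gives $e^{-(n-n_\eps)/\eps}\le e^{-t/s}/4$. So by Lemma \ref{l:low},
\[
\bP_y(\gamma_u<\tau_B)\ge\tfrac14e^{-u/s}\qquad\text{if }0<u\le t,\ y\in\ol B(\eta,r),\ h(y)\le s/2.
\]
We have $B\subset S_\varrho$, and $k_\varrho^-\gtrsim2^{-\beta n}j(\eta,r)$ on $B\times(B\cap\partial U)$. Therefore
\[
\pi_{l(k)}(\eta)\gtrsim2^{-\beta n}j(\eta,r)e^{-t/s}\bigl(h(x)+t\one_{\{h(x)\le s/2\}}\bigr)\gtrsim2^{-\beta n}j(\eta,r)e^{-(1+\eps)t/s}H_*.
\]
In the last step we used that $te^{-\eps t/s}\le2h(x)/\eps$ when $h(x)>s/2$. Comparing with \eqref{e:l2}, we get
\[
H_*F_\theta(\eta,2^k)\lesssim2^{-n(k)}\pi_{l(k)}(\eta).
\]
Distinct $k$ with the same $l(k)$ have distinct $n(k)$. So the sum of the left side over all $k$ in Case 1 is at most $C\sum_l\pi_l(\eta)$.

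\emph{Case 2: $2^{l(k)}>R_0$.} Then $U$ is bounded and $2^{-n}\lesssim r/D$. By Lemma \ref{l:phi}, $2^{-\beta n}j(\eta,r)\lesssim1/M$. So \eqref{e:l2} and \eqref{e:abs} give
\[
H_*F_\theta(\eta,r)\lesssim(r/D)(1\wedge bH_*).
\]
The sum over $r=2^k<2D$ is at most $C(1\wedge bH_*)$.

By \eqref{e:dyad}, the two cases together give
\[
H_*\Lambda_{\theta t}(\eta,d(x,\eta))\lesssim\sum_l\pi_l(\eta)+(1\wedge bH_*).
\]
The lower bound now follows from \eqref{e:l1} and \eqref{e:top}.
\end{proof}

\subsection{The Doob--Na\"im formula}

\begin{proof}[Proof of Theorem \ref{t:dn}]
(a) The identity is Lemma \ref{l:poisson} with $R=\infty$. For $x\in U$ and $f\in C_c(\partial U)$, Remark \ref{r:supp} and right-continuity give $Q_tf(x)\to\int f\,d\omega_x$ as $t\downarrow0$. So letting $t\downarrow0$ in \eqref{e:main} proves the estimate for $\mu$-a.e.\ $\eta$. By \eqref{e:mod} and the continuity of $\Theta$, it extends to all $\eta\in\supp\mu$, and then to $x\in\partial U\setminus\{\eta\}$.

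(b) Let $U$ be unbounded. Apply Lemma \ref{l:low} with $x=\eta=\xi$. Let $n\to\infty$, and then $r\to\infty$ and $\eps\downarrow0$. We obtain $\bP_\xi(A_\infty>t)\ge e^{-t/M}$, which suffices if $M=\infty$. If $M<\infty$, then $\bE_\xi A_\infty\le M$ by \eqref{e:dynkin}, and this forces equality for all $t$.

If $U$ is bounded, then $Q_t1=1$ $\mu$-a.e.\ and $Q_s(\xi,\cdot)\ll\mu$. Hence $Q_{s+t}1(\xi)=Q_s1(\xi)$ for all $s,t>0$. This constant is $\bP_\xi(A_\infty>0)=1$.

(c) The strongly local part of $\check\sE$ is given by the energy measure of the quasi-support $\partial U$; see \cite[Theorem 5.6.2]{CF} or \cite[Proposition 2.36]{KM}. It vanishes by (F1). By (b) and \cite[Lemma 4.5.2]{FOT}, the killing measure is $\lambda\mu$.

To find the jump measure $\check J$, take non-negative $u,w\in\sF\cap C_c(\sX)$ with disjoint supports. Then $Hw\in\sH(\sX\setminus\supp w)$ by Lemma \ref{l:class}. By (a) and the joint continuity of $\Theta$, we have $\partial(Hw)(\xi)=\int\Theta(\xi,\cdot)w\,d\mu$ off $\supp w$. So Lemma \ref{l:flux} gives
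\[
\iint u(\xi)w(\eta)\,\check J(d\xi\,d\eta)=-\check\sE(u,w)=-\sE(u,Hw)=\iint u(\xi)w(\eta)\Theta(\xi,\eta)\,\mu(d\xi)\mu(d\eta).
\]
Such products determine $\check J$ off the diagonal. This proves \eqref{e:dn} for $u\in\check\sF$.

Finally, \eqref{e:main} and (a) give $\check p_t(\xi,\eta)\lesssim t\,\Theta(\xi,\eta)$ for almost all $\xi\ne\eta$. For $u\in L^2(\mu)$, (b) gives
\[
\frac1t\langle u-Q_tu,u\rangle=\frac1{2t}\iint(u(\xi)-u(\eta))^2\check p_t(\xi,\eta)\,\mu(d\xi)\mu(d\eta)+\frac{1-e^{-\lambda t}}t\|u\|_2^2.
\]
If the right side of \eqref{e:dn} is finite, this stays bounded as $t\downarrow0$, and so $u\in\check\sF$.
\end{proof}

\subsection{Stable-like estimates without uniform perfectness}

\begin{proof}[Proof of Corollary \ref{c:shk}]
We use \eqref{e:cdc} only through the following consequences: for some $\alpha>0$ and all finite $0<s\le r\le R_*$,
\begin{equation}\label{e:thick}
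\Phi(\xi,s)\lesssim(s/r)^\alpha\Phi(\xi,r),\qquad\mu(B(\xi,r))\asymp\frac{\Phi(\xi,r)}{W(\xi,r)}.
\end{equation}
For radii below a fixed fraction of $R_*$, these are proved in \cite[Theorem 4.6, Proposition 4.15, Lemma 5.2, Subsection 5.4]{KM} without uniform perfectness. They extend up to $R_*$ by \eqref{e:mod} and a covering argument. In particular, $h=0$ on all of $\partial U$, and $\supp\mu=\partial U$. If $R_*=\infty$, then $M=\infty$. Hence $\lambda=0$ under CDC.

\emph{The estimate.} Let $t_*=\inf_\eta\Phi(\eta,R_*)$, with $t_*=\infty$ if $R_*=\infty$. Suppose $t\le t_*$, and put $r=d(\xi,\eta)\vee\Phi^{-1}(\eta,t)\le R_*$. We show that, for $\theta\in\{1/2,3/2\}$,
\begin{equation}\label{e:s1}
q_t^\theta(\xi,\eta)\asymp t\,j(\eta,r)\asymp\frac t{\mu(B(\eta,r))\Phi(\eta,r)}.
\end{equation}
The second comparison is \eqref{e:thick}. Since $t\lesssim\Phi(\eta,r)$, the lower bound in the first comes from the scales in $[r,2r]$ if $2r\le D$. If $2r>D$, it comes from the term $1\wedge bt=bt$ and Lemma \ref{l:phi}.

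For the upper bound, Theorem \ref{t:dn}(a) at $x=\eta_{r/5}$ gives
\[
1\ge\omega_x(B(\eta,r/2))\gtrsim\Phi(\eta,r)\bigl(\Lambda_0(\eta,r)+b\bigr)\mu(B(\eta,r/2)).
\]
So $\Lambda_0(\eta,r)+b\lesssim j(\eta,r)$. Scales below $r$ occur only if $d(\xi,\eta)<r$, and then $t\asymp\Phi(\eta,r)$. By \eqref{e:mod} and \eqref{e:thick}, they contribute at most
\[
Ct\,j(\eta,r)\int_0^r(r/s)^\beta e^{-c(r/s)^\alpha}\frac{ds}s\lesssim t\,j(\eta,r).
\]
This proves \eqref{e:s1}.

Since $|\Phi^{-1}(\xi,t)-\Phi^{-1}(\eta,t)|\le d(\xi,\eta)$, we may replace $\eta$ by $\xi$ in $r$ and on the right of \eqref{e:s1}. Also $\lambda t\le1$. Thus \eqref{e:shk} holds for $t\le t_*$, every $\xi$ and $\mu$-a.e.\ $\eta$.

If $t_*<\infty$, then $\Phi^{-1}(\xi,t_*)\asymp R_*$ by \eqref{e:thick}, so $\check p_{t_*}\asymp1/\mu(\partial U)$. The semigroup property and Theorem \ref{t:dn}(b) give $\check p_t\asymp e^{-\lambda t}/\mu(\partial U)$ for $t>t_*$. This is \eqref{e:shk} in that range.

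\emph{Continuity.} Let $k_{t,\xi}$ be a density of $Q_t(\xi,\cdot)$. By the estimate, its norms in $L^\infty(\mu)$ and $L^2(\mu)$ are locally bounded in $(t,\xi)$. Since $k_{t+s,\xi}=Q_sk_{t,\xi}$, the spectral theorem shows that $t\mapsto k_{t,\xi}\in L^2(\mu)$ is locally Lipschitz, locally uniformly in $\xi$. The function
\[
\check p_t(\xi,\eta)=\langle k_{t/2,\xi},k_{t/2,\eta}\rangle=Q_{t/2}k_{t/2,\eta}(\xi)
\]
is a symmetric version of the density. To prove that it is jointly continuous, it suffices to show that for fixed $t$ and $\xi$ the functions $Q_tf$ with $|f|\le1$ and $\|f\|_2\le1$ are equicontinuous at $\xi$. Below, constants may depend on $t$ and $\xi$.

Fix a small $r_1>0$. For $y$ near $\xi$ we have $\omega_y(\partial U\setminus B(\xi,r_1))\le Ch(y)$, by Lemma \ref{l:class} and (F4). Since $Q_sf(y)=\int Q_sf\,d\omega_y$, it follows that
\[
|Q_tf(y)-Q_{t-u}f(y)|\le C(u+h(y)),\qquad0\le u\le t/2.
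\]
Let $r$ be small, $\tau=\tau_{B(\xi,r)}$ and $x\in B(\xi,r)$. By the strong Markov property at $\tau$ and $\bE_xA_\tau\le\Phi(\xi,r)$,
\[
\bigl|Q_tf(x)-\bE_x[Q_tf(X_\tau)]\bigr|\le C\,\bE_x[A_\tau+h(X_\tau)]+2\bP_x(A_\tau>t/2)\le C\Phi(\xi,r).
\]
The functions $x\mapsto\bE_x[Q_tf(X_\tau)]$ are harmonic on $B(\xi,r)$ and bounded by $1$, hence equicontinuous at $\xi$ by EHI. Since $\Phi(\xi,0+)=0$, the equicontinuity of the functions $Q_tf$ follows.

By continuity and doubling, \eqref{e:shk} now holds everywhere. The strong Feller property follows from Theorem \ref{t:dn}(b) and Scheff\'e's lemma. The upper bound in \eqref{e:shk} shows that $Q_t$ preserves $C_0(\partial U)$. Finally $Q_tf\to f$ pointwise as $t\downarrow0$ for $f\in C_0(\partial U)$, by Remark \ref{r:supp}. This gives the Feller property.
\end{proof}

\subsection{Examples}

In each example \eqref{e:thick} fails, and hence so does the weak form of CDC. Bounds on $\check p_t(\xi,\eta)$ are understood for $\mu$-a.e.\ $\eta$.

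\begin{example}[Exterior of a cylinder]\label{x:cyl}
Let $U=\{(z,y)\in\bR\times\bR^{n-1}:|y|>1\}$ with $n\ge3$, and $\sE(u,u)=\int_U|\nabla u|^2$. Then $\mu$ is a multiple of the surface measure, and $W(\xi,r)\asymp r^{2-n}$.

For $n=3$ we have $h=\log|y|$ and $\Phi(\xi,r)=\log(1+r)$. So
\[
\Lambda_t(\eta,r)\asymp\int_r^\infty\exp\Bigl(-\frac t{\log(1+s)}\Bigr)\frac{ds}{s^2\log^2(1+s)},\qquad\Theta(\xi,\eta)\asymp\frac1{|\xi-\eta|\log^2(1+|\xi-\eta|)}.
\]
For large $t$ and $r\le1$, the main contribution to the integral comes from $\log s\approx\sqrt t$. Letting $\theta_\pm\to1$ in Theorem \ref{t:main}, we obtain
\[
\log\check p_t(\xi,\eta)=-(2+o(1))\sqrt t\qquad\text{as }t\to\infty,\text{ uniformly for }|\xi-\eta|\le1.
\]
The stable-like estimates of \cite{KM} would force polynomial decay, so they fail for this domain.

For $n=6$ we have $h=1-|y|^{-3}$ and $\lambda=1$. For $\xi,\eta\in\partial U$ with $|\xi-\eta|\ge1$,
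\[
e^tq_t^1(\xi,\eta)\asymp t\int_{|\xi-\eta|}^\infty\exp\Bigl(-\frac t{(1+s)^3-1}\Bigr)\frac{ds}{s^5}.
\]
Let $\xi$ have first coordinate $0$. For large $t$, the measure $e^tq_t^1(\xi,\cdot)\mu$ gives mass at least $c$ to $\{|z|\le t^{1/3}\}$, and mass at most $Ct^{-1/5}$ to $\{|z|>t^{2/5}\}$.

On the other hand, condition $Y$ on survival and observe its first coordinate at integer times. By the symmetries of $U$ this is a symmetric random walk. By Theorem \ref{t:main} its steps have a density that is $O(|z|^{-4})$ at infinity, so their variance is finite and positive. The central limit theorem shows that the probability measure $e^t\bP_\xi(Y_t\in\cdot)$ gives mass tending to $1$ to $\{|z|>t^{2/5}\}$, as $t\to\infty$ along integers. Hence both inequalities in \eqref{e:main} fail for $\theta_\pm=1$.
\end{example}

\begin{example}[An unbounded heat kernel]
On $\bR^n\times[0,\infty)$ let $dm=w(y)\,dx\,dy$ and $\sE(u,u)=\int|\nabla u|^2\,dm$. Here $w(y)=y\log^2(1/y)$ for $y\le e^{-2}$, and $w$ is constant on $[e^{-2},\infty)$. The weight is non-decreasing and doubling, so VD and the Poincar\'e inequality hold. Gaussian heat kernel estimates follow from \cite{Stu}.

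For $U=\{y>0\}$ we have $h=\int_0^yds/w(s)$, and $\mu$ is the Lebesgue measure. For small $r$, we find $\Phi(\xi,r)=1/\log(1/r)$ and $j(\xi,r)e^{-t/\Phi(\xi,r)}\asymp r^{t-n}$. So $\check p_t$ is bounded for $t>n$, whereas for $t<n$,
\[
\check p_t(\xi,\eta)=|\xi-\eta|^{t-n+o(1)}\qquad\text{as }\eta\to\xi.
\]
This agrees with the known behavior of L\'evy processes with logarithmic symbol \cite{GRT}, including the critical time.
\end{example}

\begin{example}[A non-doubling harmonic measure]
In $\bR^3$ let $B_k$ be the closed ball with center $x_k=(4^{-k},0,0)$ and radius $r_k=4^{-k^2}/10$, for $k\ge1$. Since these balls are well separated, $U=\bR^3\setminus(\{0\}\cup\bigcup_kB_k)$ is a uniform domain. Take $h(x)=\bP_x(\sigma=\infty)$, so that
\[
1-\sum_k\frac{r_k}{|x-x_k|}\le h(x)\le1.
\]
It follows that $h(0)>0$, so the origin is irregular, and that $h\ge1/4$ on each sphere $\{|x-x_k|=2r_k\}$. By the maximum principle and Lemma \ref{l:flux}, $\mu(\partial B_k)\asymp r_k$. Hence $\mu$ is not doubling at the origin. Nevertheless, Theorem \ref{t:main} shows that, for $\xi$ and $\eta$ on different spheres $\partial B_k$ and all $t>0$,
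\[
\frac{te^{-Ct}}{|\xi-\eta|}\lesssim\check p_t(\xi,\eta)\lesssim\frac{te^{-t/2}}{|\xi-\eta|}.
\]
\end{example}

\end{document}
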